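\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{constr}[thm]{Construction}
\newcounter{example}
\newenvironment{example}
  {\refstepcounter{example}\begin{trivlist}
   \item[\hskip\labelsep\textbf{Example \theexample}]}
  {\hfill$\blacksquare$\end{trivlist}}
\newenvironment{remark}
  {\refstepcounter{thm}\begin{trivlist}
   \item[\hskip\labelsep\textbf{Remark \thethm}]}
  {\hfill$\blacksquare$\end{trivlist}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }
\newcommand{\g}{{\mathfrak g}}
\newcommand{\w}{\omega}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cone}{{\mathcal C}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bk}{{\mathbf k}}
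\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eps}{\varepsilon}

\title{Cell Transfer for Real Yangian Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a multi-time version of the positivity in the discrete Hirota
relations, for all real simple modules of Yangians and quantum affine
algebras of type $A$, $D$ or $E$.  Every such module belongs to a
family $L(c)$ indexed by increasing integer sequences, in which
$[L(c\wedge d)][L(c\vee d)]-[L(c)][L(d)]$ is always the class of a
module.  For evaluation modules in type $A$ this is the cell transfer
theorem of Lam, Postnikov and Pylyavskyy.  The proof degenerates a
module over a quiver Hecke algebra and uses no character formula.  We
deduce that the characters of each family are Schur log-concave.
\end{abstract}

\section{Introduction}
\label{sec_intro}

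Kirillov's identity~\cite{Ki} for the Schur functions of rectangles can
be written as
\begin{equation}
\label{eq_basic}
s_{\langle m^\ell\rangle}\,s_{\langle m^\ell\rangle}
-s_{\langle m+1^\ell\rangle}\,s_{\langle m-1^\ell\rangle}
=s_{\langle m^{\ell+1}\rangle}\,s_{\langle m^{\ell-1}\rangle}.
\end{equation}
In particular the left side is the character of a representation.
Kleber~\cite{Kl} expanded
$s_\lambda^2-s_{\lambda+\w_\ell}s_{\lambda-\w_\ell}$ for every
partition $\lambda$, obtaining a discrete dynamical system with one
time direction for each $\ell$.  He also inserted spectral parameters,
which turns his relations into statements about irreducible characters
of a quantum affine algebra.  He hoped that a version for other Lie
algebras would say something about irreducible characters for which no
formula was available.

Since then the rectangular case has been carried to all types.  It is
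the $T$-system for Kirillov-Reshetikhin modules~\cite{Na,He}, from which
Fourier and Hernandez~\cite{FH} derived inequalities between their tensor
products.  Three-term relations are also known for some larger
families~\cite{MY}.  In the work of Hernandez and Leclerc~\cite{HL} such
relations become mutations in a cluster algebra, and the modules which
take part in them are \emph{real}: their tensor squares are simple.

In type $A$, the positivity in~(\ref{eq_basic}) has a much more general
form.  Lam, Postnikov and Pylyavskyy~\cite{LPP} proved that
\begin{equation}
\label{eq_lpp}
s_{\lambda\wedge\mu}\,s_{\lambda\vee\mu}-s_\lambda\,s_\mu
\quad\mbox{is Schur positive},
\end{equation}
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.
This \emph{cell transfer} theorem, conjectured in~\cite{LP} and valid
for skew shapes too, implies the log-concavity conjectured by
Okounkov~\cite{Ok}.  Its proof uses immanants of Jacobi-Trudi matrices.
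See \cite{Sp,LN,CCPS} for recent strengthenings for symmetric functions.

We show here that~(\ref{eq_lpp}) is a general property of real modules.
Let $\g$ be simply laced, and let $L$ be any real finite-dimensional
simple module of its Yangian or quantum affine algebra, with integral
spectral parameters.  We cut the highest weight of $L$ into $m$ pieces
and slide them independently along the spectral line.  This gives
modules $L(c)$, each simple or zero, indexed by integer sequences
$c_1\le\cdots\le c_m$.  Writing $\chi$ for the $q$-character, we prove
that for all $c$ and $d$,
\begin{equation}
\label{eq_main}
\chi(L(c\wedge d))\,\chi(L(c\vee d))
=\chi(L(c))\,\chi(L(d))+\chi(\mbox{a module}).
\end{equation}
Kirillov-Reshetikhin modules form families with two pieces, and the
Schur functions in $n$ variables form a family with $n$ pieces.  To our
knowledge no such inequality was known for general real modules, even in
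type~$A$.

The families are constructed in Section~\ref{sec_fam}.
Section~\ref{sec_klr} reviews quiver Hecke algebras, and uses a theorem
of Kamnitzer, Tingley, Webster, Weekes and Yacobi~\cite{KTWWY} to encode
an entire family in one simple module $M$.  In Section~\ref{sec_main} we
prove~(\ref{eq_main}).  We deform $M\circ M$ and find two quotients with
the same special fiber, whose generic fibers give the two products; the
$R$-matrix of Kang, Kashiwara and Kim~\cite{KKK} shows that one of them is
flat.  Finally, in Section~\ref{sec_class} we forget the spectral
parameters, deduce log-concavity, and conjecture a stronger form of it.

\section{Families of simple modules}
\label{sec_fam}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, with Dynkin
diagram $I$, fundamental weights $\w_i$, longest Weyl group element
$w_0$ and Coxeter number $h$.  Call the nodes even and odd, so that
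neighbors have opposite parity.  We use variables $y_{i,k}$, where the
\emph{position} $k\in\Z$ has the parity of $i$, and we put
$$
a_{i,k}=y_{i,k}\,y_{i,k+2}\prod_{j\sim i}y_{j,k+1}^{-1}.
$$
If $S$ is a finite multiset of pairs $(i,k)$, then $a_S$ is the
corresponding product and $S!$ is the product of the factorials of the
multiplicities.  We give $y_{i,k}$ the degree $\w_i$.  For a Laurent
monomial $\psi$, we write $\psi[2n]$ for $\psi$ with all positions
increased by $2n$.

The variable $y_{i,k}$ stands for a factor $u-k$ in the eigenvalue of the
$i$th Cartan current of the Yangian $Y(\g)$.  A finite-dimensional module
$V$ is \emph{integral} if all its eigenvalues are Laurent monomials in
these variables.  Their sum, with multiplicities, is the $q$-character
$\chi(V)$.  It has degree $0$ and is multiplicative on tensor products,
and the characters of simple modules are linearly independent.  We write
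$L(\psi)$ for the simple module with highest weight $\psi$.

Every simple module is a tensor product of spectral shifts of integral
ones, and all our modules will be integral.  The integral simple modules
of $U_q(\hat\g)$, for generic $q$, have the same $q$-characters as those
of $Y(\g)$; see for instance~\cite{VV}.  So our results apply equally to
both algebras.

The Laurent monomials form Nakajima's monomial crystal.  We need the
following facts from \cite[Section~2]{KTWWY}.  Each operator $\tilde f_i$
divides by some $a_{i,k}$.  If the only variable $y_{i,*}$ in $\psi$ is
$y_{i,k}$, with exponent $n\ge0$, then
$\tilde f_i^n\psi=\psi a_{i,k-2}^{-n}$.  The connected component
$B_{i,k}$ of $y_{i,k}$ is the crystal of highest weight $\w_i$.  Any
product of the sets $B_{i,k}$ is a union of components.

For a weight $\lambda=\sum n_i\w_i$ and an integer $c$, let $k_i$ be the
element of $\{c,c+1\}$ with the parity of $i$.  Define
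$$
y_{\lambda,c}=\prod_i y_{i,k_i}^{n_i},\qquad\mbox{and}\qquad
B(\lambda,c)=\prod_i (B_{i,k_i})^{n_i}\quad\mbox{if $\lambda$ is dominant}.
$$

\begin{lem}
\label{lem_cut}
\begin{enumerate}
\item Every element of $B(\lambda,c)$ has the form
$y_{\lambda,c}a_S^{-1}$, with all positions of $S$ in $[c-h,c-1]$.
\item Every Laurent monomial is a product $\psi_1\cdots\psi_m$ with
$\psi_j\in B(\lambda_j,c_j)$, for some dominant weights $\lambda_j$ and
integers $c_j$ with $c_{j+1}=c_j+h$.
\end{enumerate}
\end{lem}

\pf
Let $\lambda$ be fundamental, and let $t_s$ be the product of the simple
reflections with the parity of $c-s$.  Then $t_h\cdots t_1$ is a reduced
expression for $w_0$.  Applying maximal powers of the $\tilde f_i$ along
it, we see that $B(\lambda,c)$ contains
\begin{equation}
\label{eq_extremal}
y_{t_s\cdots t_1\lambda,\;c-s}\qquad(0\le s\le h),
\end{equation}
and that step $s$ divides by monomials $a_{i,c-s}$.  The last of these
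elements is the lowest one in $B(\lambda,c)$.  Every element lies on a
path from the highest to the lowest, and the $a_{i,k}$ are
multiplicatively independent.  This proves the first statement.

Let $G$ be the monoid generated by the sets $B(\lambda,c)$ with
$c\in h\Z$.  It is a union of components.  By the cases $s=0$ and $s=h$
of~(\ref{eq_extremal}) it contains $y_{\mu,c}$ for every weight $\mu$ and
every $c\in h\Z$.  By~(\ref{eq_extremal}) again, the component of any
$y_{i,k}^{\pm1}$ contains such a monomial.  So $G$ contains all the
$y_{i,k}^{\pm1}$.
\qed

\begin{constr}
\label{constr_fam}
Let $L=L(\psi)$ be a finite-dimensional simple module.  Choose a
factorization
$$
\psi=\psi_1\cdots\psi_m,\qquad \psi_j\in B(\lambda_j,c^0_j),\qquad
c^0_{j+1}\ge c^0_j+h.
$$
For integers $n_1\le\cdots\le n_m$ and $c=c^0+2n$, define
$$
L(c)=L(\psi_1[2n_1]\cdots\psi_m[2n_m]).
$$
\end{constr}

Lemma~\ref{lem_cut} guarantees that a factorization exists, and any
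choice is allowed.  In Proposition~\ref{prop_fam} we will see that these
modules are finite-dimensional, and we will extend the definition of
$L(c)$ to the whole cone
$$
\cone=\{c\in\Z^m : c_1\le\cdots\le c_m\}.
$$
We call the result a \emph{family through $L$}.  The $m-1$ differences
$c_{j+1}-c_j$ are its time directions.

\begin{example}
\label{eg_kr}
Factor the highest weight of the trivial module as
$y_{i,k}\cdot y_{i,k}^{-1}$, with $\lambda_1=\w_i$,
$\lambda_2=-w_0\w_i$ and $c^0=(k,k+h)$.  We obtain the modules
$L(y_{i,k+2n_1}\,y_{i,k+2n_2}^{-1})$.  These are the Kirillov-Reshetikhin
modules at the node $i$, of length $n_2-n_1$.
\end{example}

\begin{example}
\label{eg_schur}
Let $\g=\mathfrak{sl}_m$, with node $1$ even, and let all $\lambda_j$ be
$\w_1$.  For a partition $\nu$ with at most $m$ parts, put
$c_j=2(j-\nu_j)$ and
$$
\psi_j=y_{j-1,\,c_j-j}^{-1}\;y_{j,\,c_j-j+1}\in B(\w_1,c_j),
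$$
where $y_{0,k}=y_{m,k}=1$.  Then $L(\psi_1\cdots\psi_m)$ is an evaluation
module with character $s_\nu$, and it is real~\cite{Mo}.  If we start
from a partition with well separated parts, Construction~\ref{constr_fam}
adds columns to it.  The $q$-characters are Schur functions with spectral
parameters, as in~\cite{Kl}.
\end{example}

\section{Quiver Hecke algebras}
\label{sec_klr}

We recall what we need from \cite{KL,Ro,We}.  Fix the dominant weights
$\lambda_1,\ldots,\lambda_m$.  Our alphabet consists of the \emph{black}
letters $i\in I$ and of $m$ \emph{red} letters $r_1,\ldots,r_m$.  For
distinct letters define polynomials $Q_{ab}(u,v)=Q_{ba}(v,u)$ by
$$
Q_{ii'}=v-u\quad(i\sim i',\ i\mbox{ even}),\qquad
Q_{i\,r_j}=(u-v)^{\langle\lambda_j,\alpha_i^\vee\rangle},
$$
and by $Q_{ab}=1$ for all other pairs.  Put $Q_{aa}=0$.

For a multiset $\beta$ of letters, the quiver Hecke algebra $R(\beta)$
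has an idempotent $e(\bi)$ for each word $\bi$ with content $\beta$.  It
is generated by these, the dots $x_k$ and the crossings $\tau_k$.  We draw
products of generators as diagrams of labeled strands, read from bottom
to top.  Distant generators commute, dots commute with each other, and
the remaining relations are as follows.
\begin{itemize}
\item A dot slides through a crossing.  If the two labels agree there is
an error term, in which the dot and the crossing are erased.
\item A double crossing of labels $a,b$ equals $Q_{ab}(x_k,x_{k+1})$.
\item The braid relation holds.  For labels $(a,b,a)$ there is an error
term, in which the three crossings are replaced by a polynomial in the
dots.
\end{itemize}
For any choice of reduced expressions of the permutations $w$, the
elements $\tau_wx^ne(\bi)$ form a basis.  Polynomials in the dots which
are symmetric in the strands of each label are central.  On a block of
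$n$ equal adjacent letters we get a nil-Hecke algebra, which is an
$n!\times n!$ matrix algebra over its center.  The induction product of
two modules is $V\circ V'=\bigoplus_w\tau_w(V\otimes V')$, where $w$ runs
over the shuffles.  We always assume that the dots act nilpotently on
finite-dimensional modules.

The \emph{pattern} of a word is its subword of red letters.  Let $e_p$ be
the sum of the $e(\bi)$ with pattern $p$.  The diagrams in
$e_pR(\beta)e_p$ with no crossing of two red strands span a subalgebra
$\widetilde T_p$, in which the red dots are central.  Its quotient $T_p$
by the red dots is Webster's tensor product algebra.

A \emph{placement} $c$ is a list of red letters, possibly repeated, with
an integer position for each.  Let $y_c$ be the product of the monomials
$y_{\lambda_j,k}$, one for each letter $r_j$ at position $k$.  Given a
multiset $S$ of pairs $(i,k)$, form the word $\bi(c,S)$ by listing all the
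letters of $c$ and $S$ in order of position.  At equal positions we put
the red letters first, by increasing index, and then the black letters in
a fixed order.  Let $P_c=e_cT_pe_c$, where $e_c$ is the sum of the distinct
idempotents $e(\bi(c,S))$.  For a module $V$ define
$$
\chi_c(V)=\sum_S\frac{\dim e(\bi(c,S))V}{S!}\;y_c\,a_S^{-1}.
$$

\begin{thm}[\cite{KTWWY}; see \cite{LL,KLLPW} for the characters]
\label{thm_dict}
The finite-dimensional $P_c$-modules which vanish on all words ending in
a black letter form a category equivalent to category $\mathcal O$ of a
truncated shifted Yangian.  The module corresponding to $V$ has
$q$-character $\chi_c(V)$, and it is a $Y(\g)$-module if this has degree
$0$.  As the black content varies, the highest weights of the simple
modules are the elements of $\prod B(\lambda_j,k)$, with one factor for
each letter $r_j$ at position $k$.
\end{thm}

These references use one red strand for each fundamental weight.  A red
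strand $\w_i$ at position $k+1$ commutes with all black strands at
position $k$, so the strands making up $y_{\lambda_j,k}$ can be gathered
into one.  This gives the form above; compare~\cite{We} and
\cite[Section~2]{VV}.

The next lemma explains the gaps of size $h$ in
Construction~\ref{constr_fam}.  A \emph{segment} of a word is a maximal
run of black letters.

\begin{lem}
\label{lem_full}
Let $c$ be a placement whose distinct positions are at least $h$ apart.
Let $e$ be the sum of the idempotents of all words which have the pattern
of $c$, and no black letter between two red letters of equal position.
If $V$ is a finite-dimensional $eR(\beta)e$-module and $e(\bi)V\ne0$, then
$e(\bi(c,S))V\ne0$ for some word $\bi(c,S)$ obtained from $\bi$ by
rearranging each segment.
\end{lem}

\pf
The quiver Hecke algebras of the segments act on the sum of the spaces
$e(\bi')V$, taken over all such rearrangements $\bi'$.  Characters of
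modules satisfy the Serre relations~\cite{KL}.  So the dimensions of
these spaces define a nonzero linear functional on a tensor power of
$U(\mathfrak n)$, with one factor for each segment.

For any reduced word $i_1\cdots i_N$ of $w_0$, the monomials
$E_{i_1}^{n_1}\cdots E_{i_N}^{n_N}$ span $U(\mathfrak n)$.  The black
letters available at $h$ consecutive positions form such a reduced word,
and every segment has at least $h$ positions available.
\qed

Return now to Construction~\ref{constr_fam}.  We regard $c\in\cone$ as the
placement with $r_j$ at position $c_j$.  Its pattern is always
$p_1=r_1\cdots r_m$.  By Theorem~\ref{thm_dict}, $L$ corresponds to a
simple $P_{c^0}$-module.  This is $e_{c^0}N$ for a unique simple
$T_{p_1}$-module $N$.  Since each red letter occurs only once, we have
$\widetilde T_{p_1}=e_{p_1}R(\beta)e_{p_1}$.  Hence $N=e_{p_1}M$ for a
unique simple $R(\beta)$-module $M$.  It is finite-dimensional, and the
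red dots act on it by zero.

\begin{prop}
\label{prop_fam}
For every $c\in\cone$, the sum $\chi_c(N)$ is the $q$-character of a
finite-dimensional $Y(\g)$-module $L(c)$ which is simple or zero.  This
agrees with Construction~\ref{constr_fam} whenever the latter applies.
\end{prop}

\pf
Suppose $N$ had a word beginning or ending in a black letter.  By
Lemma~\ref{lem_full} it would have such a word of the form $\bi(c^0,S)$.
Moving that letter outward would give infinitely many terms of
$\chi(L)$, which is impossible.  So $\chi_c(N)$ is a finite sum.  As
$e_cN$ is simple or zero, Theorem~\ref{thm_dict} gives the first claim.

Let $N_j$ be the simple module, with the single red letter $r_j$ placed
at $c_j^0$, which corresponds to the highest weight $\psi_j$.  Put
$N'=e_{p_1}(N_1\circ\cdots\circ N_m)$.  Counting shuffles gives
$\chi_c(N')=\prod_j\chi_{c_j}(N_j)$.  At $c=c^0$ the highest monomial of
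this product is $\psi$, so $N$ is a composition factor of $N'$.

For $c=c^0+2n$ with $n$ weakly increasing, the highest monomial of
$\chi_c(N')$ is $\prod_j\psi_j[2n_j]$.  By the first part of
Lemma~\ref{lem_cut}, the word of this monomial does not depend on $n$.  So
it occurs in $\chi_c(N)$, and it must be the highest weight of $L(c)$.
\qed

\begin{example}
\label{eg_gt}
In Example~\ref{eg_schur}, the $q$-character of an evaluation module is a
sum over Gelfand-Tsetlin patterns.  In our notation, $S$ has $m-i$ letters
$i$, the letters $1$ interlace the red letters, and the letters $i+1$
interlace the letters $i$.  This is a condition on the word $\bi(c,S)$
alone.  Taking $c$ with large gaps, we see that $N$ has dimension one on
the interlacing words and zero on the others.  Therefore $L(c)$ is the
evaluation module for every partition $\nu$, however close its parts are.
\end{example}

\section{Main Theorem}
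\label{sec_main}

\begin{thm}[Main Theorem]
\label{thm_main}
Let $L$ be a real finite-dimensional simple $Y(\g)$-module, and let
$(L(c))_{c\in\cone}$ be any family through $L$.  For all $c,d\in\cone$
there is a finite-dimensional $Y(\g)$-module $D$ such that
$$
\chi(L(c\wedge d))\,\chi(L(c\vee d))=\chi(L(c))\,\chi(L(d))+\chi(D).
$$
\end{thm}

That is, every simple module occurs in $L(c\wedge d)\otimes L(c\vee d)$ at
least as often as in $L(c)\otimes L(d)$.

\begin{example}
Fix $b\in\cone$ and a set $J$ of indices.  Add $2$ to the entries of $b$
in $J$ to get $c$, and to the other entries to get $d$.  If
$c,d\in\cone$, then the theorem compares $L(c)\otimes L(d)$ with the
product of $L(b)$ and its own spectral shift.  In Example~\ref{eg_kr} the
difference is the last term of the $T$-system.  In
Example~\ref{eg_schur}, with $J=\{1,\ldots,\ell\}$, it is the alternating
sum in Kleber's relation.  Arbitrary $c$ and $d$ in that example
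give~(\ref{eq_lpp}) for straight shapes.
\end{example}

The proof takes place in $R=R(2\beta)$, where every word contains each
red letter twice.  Call a word \emph{regular} if the first occurrences of
$r_1,\ldots,r_m$ come in this order, and so do the second occurrences.  Any
shuffle of two words of pattern $p_1$ is regular.  Say that $r_j$ is
\emph{paired} in a word if its two occurrences are adjacent.  Let $e_0$ be
the sum of the idempotents of the regular words in which all red letters
are paired.

\begin{lem}
\label{lem_pair}
Suppose that for each $j$, a diagram passes at some height through a
regular word in which $r_j$ is paired.  Then the diagram lies in $Re_0R$.
\end{lem}

\pf
Let $\bi$ be regular with $r_j$ paired for all $j$ in a set $A$.  Let $\bk$
be regular with $r_k$ paired, where $k\notin A$.  We claim that
$e(\bk)Re(\bi)$ is spanned by diagrams passing through regular words in
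which $r_j$ is paired for all $j\in A\cup\{k\}$.  The lemma follows by
applying this repeatedly, from the bottom of the diagram to the top.

In a regular word, a pair $r_jr_j$ has all red letters of smaller index on
its left and all those of larger index on its right.  So the pairs indexed
by $A$ cut $\bi$ into intervals, each containing both copies of every red
letter it meets.  Let $U$ be the interval containing $r_k$.

Factor a permutation taking $\bi$ to $\bk$ as $w'v$, where $v$ permutes $U$
and $w'$ is increasing on $U$.  The lengths add, so the diagrams
$\tau_{w'}\tau_vx^ne(\bi)$ span $e(\bk)Re(\bi)$.  In the intermediate word
$v\bi$, the interval $U$ has become a subword of $\bk$, and nothing else
has changed.  This word is regular, and $r_k$ is now paired as well.
\qed

\noindent\textbf{Proof of Theorem~\ref{thm_main}.}
Let $M_z$ be $\C[z]\otimes M$ with $z$ added to the action of every dot.
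This is a module because each $Q_{ab}$ depends only on $u-v$.  Form the
induction product over $\C[z]$, and a submodule of it:
$$
H=M_z\circ M_{-z},\qquad H^0=Re_0H.
$$
Both are free $\C[z]$-modules of finite rank, and $H/zH=M\circ M$.

We will use the intertwiners of \cite[Section~1.3]{KKK}.  The element
$\varphi_k$ is $\tau_k$ on distinct labels and $\tau_kx_k-x_k\tau_k$ on
equal labels.  These satisfy the braid relations and permute the dots
with no error terms.  Moreover $\varphi_k^2$ is $Q_{ab}(x_k,x_{k+1})$ on
distinct labels and $1$ on equal labels.  The dots of our two factors have
eigenvalues $z$ and $-z$.  So for a shuffle $w$, the map $\varphi_w$ on
$M_z\otimes M_{-z}$ can be undone once $z$ is inverted, and
\begin{equation}
\label{eq_generic}
H[z^{-1}]=\bigoplus_w\varphi_w(M\otimes M)[z^{\pm1}].
\end{equation}
The longest shuffle gives the $R$-matrix, an isomorphism from $H[z^{-1}]$
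to $(M_{-z}\circ M_z)[z^{-1}]$.  Following it by the substitution
$z\mapsto-z$, we get an $R$-linear bijection $\sigma$ of $H[z^{-1}]$ with
$\sigma z=-z\sigma$.

\step{Step 1: $e_0(M\circ M)$ is a simple $e_0Re_0$-module.}
Write $c\sqcup d$ for the placement with $r_j$ at both $c_j$ and $d_j$.
Counting shuffles gives
$$
\chi_{c^0\sqcup c^0}(M\circ M)=2^m\chi(L)^2=2^m\chi(L\otimes L).
$$
Let $V$ be a nonzero subquotient of $e_0(M\circ M)$.  By
Lemma~\ref{lem_full}, its character at $c^0\sqcup c^0$ is not zero.  Filter
$V$ by the powers of the ideal of red dots and apply
Theorem~\ref{thm_dict}.  Since $L\otimes L$ is simple, we find that this
character is $n\chi(L)^2$ for an integer $n>0$.

If $\psi^2=y_{c^0\sqcup c^0}\,a_S^{-1}$, then the corresponding word space
of $V$ has dimension $nS!$.  The nil-Hecke algebras of the black blocks and
of the $m$ red pairs act on this space, so $2^m$ divides $n$.  There is
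therefore room for only one composition factor.

\step{Step 2: a consequence of the $R$-matrix.}
Multiply $\sigma$ by a power of $z$, so that it maps $e_0H$ into itself
but not into $ze_0H$.  By Step~1 and Schur's lemma it acts on
$e_0H/ze_0H$ by a nonzero scalar, which we rescale to $1$.  Then
$(1-\sigma)e_0H\subseteq ze_0H$.  Since $\sigma$ is $R$-linear,
\begin{equation}
\label{eq_sigma}
(1-\sigma)H^0\subseteq zH^0.
\end{equation}

Let $X_j\in R$ be the dot on the left one of the two strands $r_j$.  It
commutes with every generator except the crossing of these two strands.
The sum and the product of the two dots on $r_j$ are central, and act on
$H$ by $0$ and $-z^2$.  Thus $X_j^2=z^2$ on $H$.  We claim that
\begin{equation}
\label{eq_key}
K_j:=\{\xi\in H^0 : X_j\xi=z\xi\}=(X_j+z)H^0.
\end{equation}
The right side is clearly contained in $K_j$.  Conversely, if
$\xi\in K_j$ then $X_j\sigma\xi=-z\sigma\xi$, and so
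$$
\xi=(X_j+z)\,\frac{\xi-\sigma\xi}{2z}.
$$
The fraction lies in $H^0$ by~(\ref{eq_sigma}).

\step{Step 3: the quotients.}
Let $p$ be the pattern of $c\sqcup d$.  It is regular.  For
$\eps\in\{\pm1\}^m$ define the $\widetilde T_p[z]$-module
$$
H_\eps=e_pH^0\Big/\sum_j(X_j-\eps_jz)\,e_pH^0 .
$$
The special fiber $H_\eps/zH_\eps$ does not depend on $\eps$.  The red dots
act on it by zero, so it is a $T_p$-module; call it $F$.  Write $H_-$ for
the quotient with all $\eps_j=-1$.  By~(\ref{eq_key}),
$H_-=e_pH^0/\sum_je_pK_j$.

Call a diagram \emph{admissible} if it has the following properties.
\begin{itemize}
\item Its bottom is a concatenation $\ba\bb$ of two words of content
$\beta$ and pattern $p_1$, and its top has pattern $p$.
\item No two red strands cross more than once.
\item The red strands starting in $\bb$ end at the first occurrences in
$p$, and those starting in $\ba$ end at the second occurrences.
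\end{itemize}
An admissible diagram applied to an element of $M\otimes M$ is an
\emph{admissible vector}.

In an admissible diagram, two red strands from the same factor never
cross, so every intermediate word is regular.  The two strands $r_j$ do
cross, and they are paired at that height.  By Lemma~\ref{lem_pair},
\emph{all admissible vectors lie in $H^0$}.

\step{Step 4: $H_-$ is spanned over $\C[z]$ by the admissible vectors
$\tau_w(\xi\otimes\xi')$ in which $w$ is a shuffle.}
First we show that it is spanned by admissible vectors.  Any permutation
of a word occurring in $e_0$ can be performed by swapping some of the red
pairs, and then keeping the two strands of each pair in order; the lengths
add.  So $e_pH^0=e_pRe_0H$ is spanned by vectors
$$
\tau_{w'}\tau_w(\xi\otimes\xi'),
$$
where $\xi$ and $\xi'$ lie in word spaces, $w$ is a shuffle with
$\tau_w(\xi\otimes\xi')\in e_0H$, and $\tau_{w'}$ has no crossing of equal
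red letters.

If the two strands $r_j$ do not cross in $\tau_w$, then $X_j$ slides to
the bottom, where it acts on the first factor by $z$.  The vector then lies
in $K_j$.  Otherwise $\tau_w$ takes the red letters of the second factor to
the first occurrences.  The only red crossings in it are between $r_j$ of
the first factor and $r_k$ of the second, with $k\le j$.  As $p$ is regular,
$\tau_{w'}$ does not cross these strands again.  The vector is then
admissible.

Now we straighten, by induction on the number of crossings.  Sliding a dot
or applying a braid relation turns an admissible diagram into another one,
and may produce an error term.  There are two cases.
\begin{itemize}
\item The error comes from two strands with the same black label.  Then it
has fewer crossings, and the crossings among red strands are unchanged.  So
it is a combination of admissible diagrams covered by the induction.
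\item The error comes from the two strands $r_j$.  Then their only crossing
has been erased, so $X_j$ acts on the error vector by $z$.  This vector is
the difference of two admissible vectors, and so it lies in $H^0$.  Hence it
lies in $K_j$ and vanishes in $H_-$.
\end{itemize}
We may therefore use both moves freely.  If the diagram is not reduced,
they produce a double crossing.  It involves a black strand, and removing it
leaves admissible diagrams with fewer crossings.  If the diagram is reduced,
they bring it to the form $\tau_w\theta$, with $w$ a shuffle and
$\theta\in R(\beta)\otimes R(\beta)$.  Absorbing $\theta$ into $M\otimes M$
finishes this step.

\step{Step 5: the generic fibers.}
For a finitely generated $\widetilde T_p[z]$-module which is finite over
$\C[z]$, define $\chi_{c\sqcup d}$ using ranks in place of dimensions.  Fix
the signs $\eps_j=+1$ if $c_j<d_j$, and $\eps_j=-1$ otherwise.

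After inverting $z$, the quotients $H_\eps$ and $H_-$ become joint
eigenspaces of the $X_j$.  On a summand $\varphi_w(e(\ba)M\otimes e(\bb)M)$
of~(\ref{eq_generic}), $X_j$ acts by $z$ if the left strand $r_j$ comes from
the first factor, and by $-z$ otherwise.  So for $H_\eps$ the first factor
supplies the red letters at the positions $c$, and the second those at $d$.
For $H_-$ they supply the letters at $c\vee d$ and at $c\wedge d$.

All four sequences lie in $\cone$, so in both cases $\ba$ and $\bb$ have
pattern $p_1$.  Some shuffle of such $\ba$ and $\bb$ occurs in $e_0$.  Since
the intertwiners can be undone, all these summands lie in $H^0[z^{-1}]$.
Consequently $e(\bi(c\sqcup d,S))H_\eps$ has rank
$$
\sum_{S=S'\sqcup S''}\frac{S!}{S'!\,S''!}\,
\dim e(\bi(c,S'))N\cdot\dim e(\bi(d,S''))N,
$$
and similarly for $H_-$.  In other words,
\begin{align*}
\chi_{c\sqcup d}(H_\eps)&=\chi(L(c))\,\chi(L(d)),\\
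\chi_{c\sqcup d}(H_-)&=\chi(L(c\wedge d))\,\chi(L(c\vee d)).
\end{align*}

\step{Step 6: conclusion.}
Choose bases of the word spaces of $N$.  The spanning vectors of $H_-$ in
Step~4 are then indexed by the same shuffles and pairs of basis vectors as
the basis of $H_-[z^{-1}]$ in Step~5.  So $H_-$ is free over $\C[z]$, and
$$
\chi_{c\sqcup d}(F)=\chi(L(c\wedge d))\,\chi(L(c\vee d)).
$$
In particular every word of $F$ is a shuffle of two words of $N$, so it
ends in a red letter.

On the other hand, let $\Theta$ be the $\C[z]$-torsion of $H_\eps$.  The
quotient $E=H_\eps/\Theta$ is free.  Reducing modulo $z$ therefore gives an
exact sequence of $T_p$-modules
$$
0\to\Theta/z\Theta\to F\to E/zE\to0,
$$
whose last term has character $\chi(L(c))\,\chi(L(d))$.  We take $D$ to be
the Yangian module which Theorem~\ref{thm_dict} attaches to
$e_{c\sqcup d}(\Theta/z\Theta)$.
\qed

\begin{remark}
The reality of $L$ enters only in Step~1, and it is used only
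through~(\ref{eq_key}).  The idea of comparing two products by bringing
their spectral parameters together goes back to the fusion products of
Feigin and Loktev~\cite{FL}.  The straightening in Step~4 is modeled on the
basis theorems of \cite{KL,We}.  The additional point here is that its error
terms stay inside $H^0$, where the $R$-matrix has no pole.
\end{remark}

\begin{remark}
We have treated only simply laced $\g$.  Varagnolo and Vasserot~\cite{VV}
have an analog of Theorem~\ref{thm_dict} in the other types, based on the
unfolded Dynkin diagram.  We expect the argument to extend by this route, but
we have not carried it out.  Also, unlike Kleber's relations, our theorem does
not express $\chi(D)$ through other members of the family.
\end{remark}

\section{Classical Considerations}
\label{sec_class}

We now restrict our modules to $\g$.  Adding $2$ to every entry of $c$
shifts the spectral parameter of $L(c)$ and does not change the underlying
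$\g$-module.  Together with Theorem~\ref{thm_main} this gives log-concavity,
by the same device which was used for Schur functions in~\cite{LPP}.

\begin{thm}
\label{thm_logconcave}
Let $(L(c))$ be a family through a real module.  Suppose $b,n\in\Z^m$ and
$b\pm2n\in\cone$.  Then there is an embedding of $\g$-modules
$$
L(b+2n)\otimes L(b-2n)\hookrightarrow L(b)\otimes L(b).
$$
\end{thm}

\pf
Start with $c=b+2n$ and $d=b-2n$.  We will change the pair $(c,d)$ while
keeping three properties: both sequences are congruent to $b$ modulo $2$, the
sequence $c+d-2b$ is constant, and the entries of $c-d$ are congruent to each
other modulo $4$.

If $c-d$ is not constant, add an even constant to $d$ so that the largest
entry of $c-d$ is $2$.  The smaller entries are then at most $-2$.  Replace
$(c,d)$ by $(c\wedge d,c\vee d)$.  By Theorem~\ref{thm_main} and complete
reducibility, the old $\g$-module $L(c)\otimes L(d)$ embeds in the new one.

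The replacement changes the entries $2$ of $c-d$ into $-2$ and fixes the
others.  So the difference between the largest and smallest entries drops
by $4$.  Eventually $c-d$ is constant.  At that point $c$ and $d$ both differ
from $b$ by even constants.
\qed

For the family of Example~\ref{eg_schur} this is Okounkov's inequality, which
says that $s_{(\lambda+\mu)/2}^2-s_\lambda s_\mu$ is Schur positive.
Speyer~\cite{Sp} has proved a stronger inequality for that family.  We do not
know how to obtain it by our method, but we expect it to hold for all real
modules.

\begin{conj}
Let $(L(c))$ be a family through a real module.  Let $c,d,c',d'\in\cone$ be
congruent modulo $2$, with $c+d=c'+d'$.  Suppose that $c'_j-c'_k$ lies weakly
between $c_j-c_k$ and $d_j-d_k$ for all $j$ and $k$.  Then $L(c)\otimes L(d)$
embeds in $L(c')\otimes L(d')$ as a $\g$-module.
\end{conj}

Outside type $A$, an irreducible $\g$-module usually does not extend to the
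Yangian.  Our results therefore do not settle the parallel conjecture of
Chari, Fourier and Sagaki~\cite{CFS} on products of irreducible
$\g$-modules.

\begin{thebibliography}{KTWWY}

\bibitem[CCPS]{CCPS} S.~H. Chan, H.~Chen, I.~Pak and D.~Soskin,
Correlation inequalities for Schur positivity, arXiv:2606.06688.

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier and D.~Sagaki, Posets, tensor
products and Schur positivity, \emph{Algebra Number Theory} 8 (2014).

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, On generalized Kostka polynomials
and the quantum Verlinde rule, \emph{Amer. Math. Soc. Transl. Ser.~2} 194
(1999).

\bibitem[FH]{FH} G.~Fourier and D.~Hernandez, Schur positivity and
Kirillov-Reshetikhin modules, \emph{SIGMA} 10 (2014).

\bibitem[He]{He} D.~Hernandez, The Kirillov-Reshetikhin conjecture and
solutions of $T$-systems, \emph{J. Reine Angew. Math.} 596 (2006).

\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc, Cluster algebras and quantum
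affine algebras, \emph{Duke Math. J.} 154 (2010).

\bibitem[KLLPW]{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre,
T.~Pinet and A.~Weekes, Category $\mathcal O$ for truncated shifted Yangians
and the bi-infinite Bott-Samelson variety, arXiv:2607.04480.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and
O.~Yacobi, On category $\mathcal O$ for affine Grassmannian slices and
categorified tensor products, \emph{Proc. London Math. Soc.} 119 (2019);
arXiv:1806.07519.

\bibitem[KKK]{KKK} S.-J. Kang, M.~Kashiwara and M.~Kim, Symmetric quiver
Hecke algebras and $R$-matrices of quantum affine algebras,
\emph{Invent. Math.} 211 (2018).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, A diagrammatic approach to
categorification of quantum groups I, \emph{Represent. Theory} 13 (2009).

\bibitem[Ki]{Ki} A.~N. Kirillov, Completeness of states of the generalized
Heisenberg magnet, \emph{Zap. Nauchn. Sem. LOMI} 134 (1984).

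\bibitem[Kle]{Kl} M.~Kleber, Pl\"ucker relations on Schur functions,
\emph{J. Algebraic Combin.} 13 (2001).

\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, Schur positivity
and Schur log-concavity, \emph{Amer. J. Math.} 129 (2007).

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Cell transfer and monomial
positivity, \emph{J. Algebraic Combin.} 26 (2007).

\bibitem[LN]{LN} T.~Le and S.~Nguyen, Skew hives, skew skeps, skew Schur
log-concavity, arXiv:2608.13544.

\bibitem[LL]{LL} A.~Leroux-Lapierre, Category $\mathcal O$ and asymptotic
characters, arXiv:2507.16215.

\bibitem[Mo]{Mo} A.~Molev, Irreducibility criterion for tensor products of
Yangian evaluation modules, \emph{Duke Math. J.} 112 (2002).

\bibitem[MY]{MY} E.~Mukhin and C.~A.~S. Young, Extended $T$-systems,
\emph{Selecta Math.} 18 (2012).

\bibitem[Na]{Na} H.~Nakajima, $t$-analogs of $q$-characters of
Kirillov-Reshetikhin modules of quantum affine algebras,
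\emph{Represent. Theory} 7 (2003).

\bibitem[Ok]{Ok} A.~Okounkov, Log-concavity of multiplicities with
application to characters of $U(\infty)$, \emph{Adv. Math.} 127 (1997).

\bibitem[Ro]{Ro} R.~Rouquier, 2-Kac-Moody algebras, arXiv:0812.5023.

\bibitem[Sp]{Sp} D.~Speyer, L-log-concavity and a proof of the conjecture of
Lam, Postnikov and Pylyavskyy, preprint (2026).

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, Representations of shifted
affine quantum groups and Coulomb branches, arXiv:2503.06262.

\bibitem[We]{We} B.~Webster, Knot invariants and higher representation
theory, \emph{Mem. Amer. Math. Soc.} 250 (2017).

\end{thebibliography}

\end{document}
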